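\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LA}{\mathcal{A}}
\newcommand{\LK}{\mathcal{K}}
\newcommand{\LV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tk}{\tilde\kappa}

\begin{document}

\title{Building SLE$_\kappa(\rho)$ from non-simple conformal loop ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Werner and Wu showed that, for $\kappa\in(8/3,4]$, the loops of a CLE$_\kappa$ met by an independent one-sided restriction curve can be assembled into an SLE$_\kappa(\rho)$. We prove that this also holds for the non-simple ensembles, $\kappa\in(4,8)$, with the same relation between $\rho$ and the restriction exponent. The result identifies the entire self-touching curve, and not only its outer boundary. It covers every $\rho>\kappa-6$, and no value below $\kappa-6$ can be obtained in this way.
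\end{abstract}

\section{Introduction}

This paper extends to all conformal loop ensembles a construction of SLE curves that Werner and Wu \cite{WW} found for the simple ones. Three random objects are involved. Each lives in a simply connected domain with two marked boundary points $a$ and $b$.

\begin{itemize}
\item Chordal SLE$_\kappa$ is a conformally invariant curve from $a$ to $b$. It is simple for $\kappa\le4$. For $\kappa\in(4,8)$ it touches itself and the boundary. In the variant SLE$_\kappa(\rho)$, the curve is also repelled from (or attracted to) the left boundary arc.
\item The conformal loop ensemble CLE$_\kappa$ is a countable family of SLE$_\kappa$-type loops, defined for $\kappa\in(8/3,8)$ in \cite{She,SW}. For $\kappa\le 4$ the loops are simple and disjoint. For $\kappa>4$ they touch themselves, each other and the boundary. We keep only the outermost loops.
\item A one-sided restriction sample of exponent $\alpha>0$ is a simple curve from $a$ to $b$. It can be obtained as the right boundary of a Poisson cloud of Brownian excursions attached to the left boundary arc \cite{LSW,Wer}.
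\end{itemize}

Take a CLE$_\kappa$ $\Gamma$ and an independent restriction sample $\gamma$. The curve $\gamma$ cuts the loops that it meets into arcs. Walk along $\gamma$, and each time some of these arcs stick out to the right, make a detour along the outermost one. Call the resulting curve $\eta$. For $\kappa\le4$ this is the right boundary of the union of $\gamma$ and the loops it meets, and the theorem of \cite{WW} says that it is an SLE$_\kappa(\rho)$ with
\begin{equation}\label{rel}
\alpha=\alpha(\kappa,\rho):=\frac{(\rho+2)(\rho+6-\kappa)}{4\kappa}.
\end{equation}
For $\kappa>4$ the same recipe gives a curve that touches itself. A first version of our result is the following.

\begin{theorem}\label{first}
If $\kappa\in(4,6)$ and $\alpha=(6-\kappa)/(2\kappa)$, then $\eta$ is a chordal SLE$_\kappa$ from $a$ to $b$.
\end{theorem}

The full statement is Theorem \ref{main}: for every $\kappa\in(4,8)$ and every $\alpha>0$, the curve $\eta$ is an SLE$_\kappa(\rho)$, where $\rho$ is the larger solution of \eqref{rel}. Together with \cite{WW}, this determines the law of $\eta$ for all parameters for which $\Gamma$ and $\gamma$ exist.

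As an illustration, take $\kappa=16/3$, the value associated with the FK-Ising model. The ensemble $\Gamma$ describes cluster boundaries under free boundary conditions, while SLE$_{16/3}$ describes the interface when the left arc is wired. By Theorem \ref{first}, one gets the latter from the former, without any reweighting, by declaring open an independent restriction curve of exponent $1/16$.

\medbreak
Some comments are in order.
\begin{enumerate}
\item The developments of \cite{WW} that we know of all concern $\kappa\le4$. Lupu and Wu \cite{LuW} allow non-constant intensities of excursions. Cai and Gao \cite{CG} reprove the theorem of \cite{WW}, and give two-sided and radial versions, by showing that generalized restriction measures are unique; see also Xie \cite{Xie}. For $\kappa>4$, the degenerate case $\alpha=0$ is Sheffield's construction of the CLE \cite{She}, and the case $\kappa=6$ can be extracted from locality and \cite{IG1}. For $\kappa\in(4,6)$, the result is suggested by the description of CLE$_\kappa$ as percolation in a CLE$_{16/\kappa}$ carpet \cite{MSWperc}. We do not use that description, which is not available for $\kappa\ge 6$.

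\item The proofs for $\kappa\le4$ rely on the fact that a simple curve is determined by the hulls that it avoids. For $\kappa>4$ such information only gives the right boundary of $\eta$. To see the rest, we cut loops at their double points. The main new step (Lemma \ref{cut}) shows that when a piece of a loop is cut off in this way and the domain is uniformized again, what remains is an SLE bubble. This lets us compare $\eta$ with an SLE$_\kappa(\rho)$ by induction on the number of cuts.

\item Several ideas come from elsewhere. Discovering loops step by step and using the restriction property after each step goes back to \cite{SW,WW} and is the basis of \cite{CG}. Exploring a non-simple curve from both ends, and surgery at double points, appear in \cite{IG3,MSWrange}. We use the reversibility of SLE as an input, so that, unlike in \cite{WW}, no new proof of it comes out.

\item For $\kappa\in(6,8)$, ordinary SLE$_\kappa$ would need a negative exponent. We show in Section \ref{cons} that no choice of the independent curve produces it, or any other SLE$_\kappa(\rho)$ with $\rho<\kappa-6$.
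\end{enumerate}

\section{Preliminaries}

We first list the results from the literature that we use. We then state the main theorem and reduce it to two propositions.

\subsection{Conformal restriction}

Write $\R_+=(0,\infty)$ and $\R_-=(-\infty,0]$. Let $\LA$ be the family of compact sets $K=\overline{K\cap\HH}$ that avoid $\R_-$ and for which $\HH\setminus K$ is simply connected. Let $\Phi_K:\HH\setminus K\to\HH$ be the conformal map with $\Phi_K(0)=0$ and $\Phi_K(z)\sim z$ at infinity. The \emph{filling} of a bounded set is the closure of the part of $\HH$ that its closure separates from infinity, together with the set itself.

A \emph{wall} is a simple curve $w$ from $0$ to $\infty$ in $\overline\HH$ that avoids $\R_+$. We denote by $H_w$ the component of $\HH\setminus w$ adjacent to $\R_+$, and put $H_w^+=H_w\cup\R_+$. The restriction sample of exponent $\alpha>0$ is the random wall $\gamma$ such that, for $K\in\LA$ and $F\ge0$,
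\begin{equation}\label{restr}
E\big[1_{\gamma\cap K=\emptyset}\,F(\Phi_K(\gamma))\big]=\Phi_K'(0)^\alpha\,E[F(\gamma)].
\end{equation}
It is scale-invariant, and it is the right boundary of a locally finite Poisson cloud of Brownian excursions from $\R_-$ \cite{LSW,Wer}.

Let $L(A,A')$ be half the mass, for the Brownian loop measure of \cite{LW}, of the loops in $\HH$ that meet both $A$ and $A'$. If $K\in\LA$ avoids $A$ and $\lambda$ lies in the closure of $\HH\setminus K$, conformal invariance of this measure gives
\begin{equation}\label{add}
L(K\cup\lambda,A)=L(K,A)+L(\Phi_K(\lambda),\Phi_K(A)).
\end{equation}

\subsection{SLE$_\kappa(\rho)$ processes}

For $\rho>-2$, SLE$_\kappa(\rho)$ is the Loewner chain driven by $W$, where
$$dW_t=\sqrt\kappa\,dB_t+\frac{\rho\,dt}{W_t-O_t},\qquad dO_t=\frac{2\,dt}{O_t-W_t},$$
and the force point $O$ starts immediately to the left of $W$. With a second force point immediately to the right, we write SLE$_\kappa(\rho;\rho')$. From now on,
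$$\kappa\in(4,8),\qquad \tk=\frac{16}\kappa,\qquad c=\frac{(3\kappa-8)(6-\kappa)}{2\kappa}=\frac{(3\tk-8)(6-\tk)}{2\tk}.$$

\begin{itemize}
\item[(S1)] An SLE$_{\tk}(\tilde\rho)$ with $\tilde\rho>-2$ is a wall $\sigma$, and for $K\in\LA$,
$$E\big[1_{\sigma\cap K=\emptyset}\,e^{cL(K,\sigma)}F(\Phi_K(\sigma))\big]=\Phi_K'(0)^{\alpha(\tk,\tilde\rho)}E[F(\sigma)].$$
See \cite{Dub} and \cite[Section 3]{WW}.
\item[(S2)] Chordal SLE$_\kappa$ is reversible \cite{IG3}, and so is SLE$_{\tk}(\rho;\rho')$ \cite{IG2}.
\item[(S3)] The left boundary of an SLE$_\kappa$ avoids $\R_+$. The right boundary of an SLE$_\kappa(\rho)$ is an SLE$_{\tk}(4(\rho+2)/\kappa-2;\tk-4)$ \cite{IG1}.
\item[(S4)] Let $\rho>\kappa-6$ and $\tilde\rho+2=4(\rho+6-\kappa)/\kappa$. Sample an SLE$_{\tk}(\tilde\rho)$ $\sigma$, and then an SLE$_\kappa(\kappa-6)$ from $0$ to $\infty$ in $H_\sigma$. The second curve is an SLE$_\kappa(\rho)$ in $\HH$.
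\end{itemize}
Statement (S4) is the conditional law of a counterflow line given the flow line of angle $3\pi/2$ of the same field \cite[Sections 6 and 7]{IG1}, combined with (S2). In (S4) one has $\tilde\rho+6-\tk=4(\rho+2)/\kappa$, so that
\begin{equation}\label{same}
\alpha(\tk,\tilde\rho)=\alpha(\kappa,\rho).
\end{equation}

\subsection{Non-simple CLEs}

A CLE $\Gamma$ will always be a non-nested CLE$_\kappa$, with loops oriented counterclockwise. Its law is conformally invariant, and in the disc only finitely many loops have diameter above a given size \cite{She,IG3,IG4}. Almost surely, a given point lies on no loop, and a given interior point is surrounded by one. A loop that touches an open boundary arc does so infinitely often. No point is visited three times by $\Gamma$, and no boundary point twice (see \cite{MW}).

\begin{itemize}
\item[(C1)] \emph{Exploration} \cite{She}. The exploration from $x\in\R$ of a CLE in $\HH$ is an SLE$_\kappa(\kappa-6)$ from $x$ to $\infty$. The process $X=W-O$ is $\sqrt\kappa$ times a Bessel process of dimension $3-8/\kappa$. The exploration visits, from right to left, the loops that touch $(-\infty,x]$ and do not lie underneath another such loop. During an excursion of $X$ it traces one of them, from its right-most point in $(-\infty,x]$, called the \emph{root}, to its left-most point on $\R$. Given the exploration, each of these arcs is completed by a chordal SLE$_\kappa$ back to the root, and the other loops form independent CLEs in the components outside the completed loops. At a stopping time with $X=0$, the loops in the unbounded component form a CLE.
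\item[(C2)] \emph{Markov property} \cite[Section 3.1]{GMQ}. Let $Y$ be a closed connected set meeting the boundary. Given the loops that meet $Y$, consider the components of the complement of $Y$ and of these loops. In those that no loop surrounds, the remaining loops form independent CLEs.
\item[(C3)] \emph{Local description} \cite[Section 1.2]{AMY}. Let $\Delta\subset\Delta'$ be distinct concentric discs, or half-discs centered on the boundary. Discover all strands of the (nested) CLE from outside $\Delta'$ until they reach $\Delta$. Finitely many chords are needed to complete them. Given the discovered part and the other chords, each chord is a chordal SLE$_\kappa$ in the component that contains it.
\end{itemize}

We also need the topology of one loop $\ell$. Its winding number takes the values $0$ and $1$. The components of its complement with winding number $1$ are its \emph{cells}. The loop is the contour of a stable looptree, whose circles are mapped homeomorphically onto the boundaries of the cells \cite{DMS,MSWlqg}. Two times are \emph{paired} if they correspond to the same point of the looptree. These are the contacts of $\ell$ with itself on its left side. All other contacts, with itself, other loops or the boundary, occur on its right side. We use the following features of this description (see \cite{CK} for looptrees).

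\begin{itemize}
\item[(T1)] For each cell $B$, the loop is obtained from the counterclockwise Jordan curve $\partial B$ by inserting closed arcs at distinct points. We call these arcs the \emph{limbs} of $B$. The boundary of any other cell is traced within a single limb of $B$. The arc of $\ell$ complementary to a limb of $B$ is called a \emph{branch} with \emph{top cell} $B$. The winding number of a limb or a branch is the indicator function of the cells traced in it. The partner of a time interior to a branch belongs to that branch. Two branches that do not cover $\ell$ are nested or have disjoint time-interiors.
\item[(T2)] Every non-trivial arc contains a branch. If $s$ and $t$ are paired, each of the two open time intervals between them is a union of time-interiors of branches. Moreover, there are cells whose boundary is traced within arbitrarily small neighborhoods of $s$ and $t$, partly near $s$ and partly near $t$.
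\end{itemize}
Property (T2) expresses that branch points are dense in the skeleton of the stable tree. Similarly, a chordal SLE$_\kappa$ is obtained from its left boundary by inserting contours of looptrees, whose cells are the components that it closes on its left \cite{DMS}.

\subsection{Main statement}

Let $w$ be a wall and let $\Gamma$ be a CLE in $D$, where $D=\HH$ or $D=H_w$. A loop is \emph{attached} if it meets $w$. An \emph{excursion} is an arc of a loop that has its endpoints on $w$ and otherwise lies in $H_w^+$. Its \emph{span} is the arc of $w$ between its endpoints. An excursion is \emph{outer} if its span is not contained in the span of another one. Let $\eta(w,\Gamma)$ be obtained from $w$ by replacing the span of each outer excursion by that excursion.

\begin{theorem}\label{main}
Let $\kappa\in(4,8)$ and $\alpha>0$, and let $\rho>\kappa-6$ solve \eqref{rel}. Let $\Gamma$ be a CLE$_\kappa$ in $\HH$ and $\gamma$ an independent restriction sample of exponent $\alpha$. Almost surely, the spans of the outer excursions are non-trivial and have disjoint interiors, these excursions run in the direction of $\gamma$, and $\eta(\gamma,\Gamma)$ is a continuous curve. This curve is an SLE$_\kappa(\rho)$ from $0$ to $\infty$.
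\end{theorem}

Theorem \ref{first} is the case $\rho=0$. The proof compares two laws for the \emph{configuration} $(w,\Gamma)$.
\begin{itemize}
\item Under $\PP_1$, $w$ is the restriction sample and $\Gamma$ is an independent CLE in $D=\HH$.
\item Under $\PP_2$, $w$ is the curve $\sigma$ of (S4) and, given $w$, $\Gamma$ is a CLE in $D=H_w$.
\end{itemize}
By (C1) and (S4), $\eta(w,\Gamma)$ is an SLE$_\kappa(\rho)$ under $\PP_2$. By \eqref{restr}, (S1) and \eqref{same}, the two laws satisfy the same identity: for $i=1,2$ and $K\in\LA$,
\begin{equation}\label{key}
\E_i\big[1_{w\cap K=\emptyset}\,e^{cL(K,\HH\setminus D)}F(\Phi_K(w))\big]=\Phi_K'(0)^\alpha\,\E_i[F(w)].
\end{equation}

Call a loop \emph{free} if it lies in $H_w^+$. A \emph{free branch} is a branch of an attached loop that lies in $H_w^+$. A cell is the top cell of at most one free branch, since the omitted limb must be its only limb that meets $w$. For $q\in\HH$, let $e(q)$ be the free branch whose top cell contains $q$, if there is one.

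Let $Q\subset\HH$ be finite. Form the graph whose vertices are $\R_+$, the free loops and the branches $e(q)$ for $q\in Q$, two vertices being adjacent if they intersect. Let $\LV_Q$ be the collection of curves in the connected component of $\R_+$, with branches labelled by the points of $Q$. If $Q\subset Q'$, then $\LV_Q$ is a function of $\LV_{Q'}$.

\begin{proposition}\label{geom}
Almost surely under $\PP_1$ and $\PP_2$, the outer excursions have the properties listed in Theorem \ref{main}. The curve $\eta(w,\Gamma)$ is obtained from a wall $\beta$ by inserting closed arcs at distinct points. These arcs, with their starting points, are a measurable function of the $\LV_Q$ with $Q$ rational, and this function is the same for both laws.
\end{proposition}

\begin{proposition}\label{law}
For every finite $Q\subset\HH$, the law of $\LV_Q$ is the same under $\PP_1$ and $\PP_2$.
\end{proposition}

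\begin{proof}[Proof of Theorem \ref{main}]
By the two propositions, the collection of inserted arcs has the same law under $\PP_1$ and $\PP_2$. Under $\PP_2$ their starting points are dense in $\beta$, because an SLE$_\kappa(\rho)$ is not simple on any time interval. So under $\PP_1$ too, the closure of the set of starting points is a simple curve from $0$ to $\infty$. This curve is contained in $\beta$, hence equals $\beta$. Thus $\eta(w,\Gamma)$ is the same function of the inserted arcs under both laws, and it is an SLE$_\kappa(\rho)$ under $\PP_1$.
\end{proof}

\section{Recovering the curve from its branches}

This section proves Proposition \ref{geom}. All statements hold almost surely under both laws.

\subsection{Three lemmas on the loops}

\begin{lemma}\label{tips}
If a loop has a contact on its right side at time $r$, then $r$ is interior to branches of arbitrarily small duration.
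\end{lemma}

\begin{proof}
Take rational discs in (C3) so small that the two strands in contact belong to different chords; for a contact with the boundary, take half-discs. It is then enough to treat a chordal SLE$_\kappa$ $\omega$ in $\HH$ and a time $r$ with $\omega(r)\in\R_+$. By (S3), $\omega(r)$ is not on the left boundary of $\omega$. So $r$ is interior to one of the inserted contours, and by (T2) to a branch. Applying this after rational times that increase to $r$, we get branches around $r$ whose initial times tend to $r$. Their final times also tend to $r$, since $\omega(r)$ is visited only once.
\end{proof}

\begin{lemma}\label{chain}
In a CLE, every loop is joined to every non-trivial boundary arc by a finite chain of loops, each touching the next.
\end{lemma}

\begin{proof}
Fix an arc $I$ and a point $z$, and let $\theta>0$ be the harmonic measure of $I$ from $z$. The loop around $z$ touches the boundary with positive probability. By rotation invariance, it touches any arc of harmonic measure at least $\theta$ with probability at least some $p(\theta)>0$. Discover the loops touching $I$. If none surrounds $z$, the component of $z$ contains a new CLE. The part of its boundary that lies on $I$ or on the discovered loops is an arc of harmonic measure at least $\theta$. We repeat with this arc, and find the loop around $z$ after finitely many rounds.
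\end{proof}

\begin{lemma}\label{nondeg}
No endpoint of an excursion is visited by $\Gamma$ at another time. Every excursion has two distinct endpoints, and distinct excursions have distinct spans.
\end{lemma}

\begin{proof}
Boundary points are visited only once. For an interior point, we can place the two visits on different chords in (C3). The wall and the first chord determine countably many possible endpoints on that chord. The second chord is conditionally an SLE$_\kappa$, so it avoids them.

If one of the other two claims fails, it follows that some attached loop $\ell$ lies in $H_w^+$ at all times but one or two. Then $\ell$ cannot touch the left boundary arc of $D$, as it would do so infinitely often. This settles the case of $\PP_2$. Under $\PP_1$, the loop meets $w$ at a point of $\HH$, so one of the Brownian excursions that define $w$ hits $\ell$. These are independent of $\Gamma$, so this Brownian excursion immediately surrounds the point where it first hits $\ell$. That point is then outside the closure of $H_w$, a contradiction.
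\end{proof}

\subsection{Backbones}

Fix an excursion $a$ and consider the union of the time-interiors of the free branches contained in $a$. By (T1), each component of this open set is an increasing union of such intervals. It therefore corresponds to a closed arc, which we call a \emph{bush}; its starting point is its \emph{foot}. By (T2), $a$ contains bushes. A foot is a double point, so it lies in $H_w$, by Lemma \ref{nondeg}. Distinct bushes have distinct feet. Erasing all bushes from $a$ leaves a continuous curve $\beta_a$, the \emph{backbone} of $a$.

Let $p$ be a point of $\beta_a$ other than its endpoints. By Lemma \ref{tips}, $p\notin\R_+$, and a second visit to $p$ can only occur at the paired time. If that time belongs to $a$, then $p$ is a foot, by (T2). If it belongs to another excursion $a'$, then it is a time of $\beta_{a'}$, by (T1), and we call $p$ a \emph{pinch}. Since there are no triple points, we obtain the following.
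\begin{itemize}
\item Each $\beta_a$ is a simple crosscut of $H_w$.
\item A pinch is on exactly two backbones, and any other point of $H_w$ is on at most one. A foot is not a pinch.
\item Free loops, and bushes deprived of their feet, avoid all backbones.
\end{itemize}

Let $\Omega_a$ be the Jordan domain between $\beta_a$ and the span of $a$. Put $\eps_a=1$ if $a$ runs in the direction of $w$, and $\eps_a=-1$ otherwise. On the complement of the backbones in $H_w^+$, define
$$n=\sum_a\eps_a1_{\Omega_a}.$$
The sum is locally finite, so $n$ is locally constant. Let $f_a$ be the indicator function of the component of $H_w\setminus\beta_a$ on the left of $\beta_a$. Then $\eps_a1_{\Omega_a}$ differs from $f_a$ by a constant in $H_w$.

If we replace all excursions of an attached loop by their spans, we get a curve that does not wind around any point of $H_w$. So in $H_w$, the winding number of this loop is the sum of the terms $\eps_a1_{\Omega_a}$ of its excursions and of the winding numbers of its bushes. By (T1), off the attached loops, $n$ is therefore the indicator function of those cells of attached loops that are not traced in a bush. Consequently $n$ takes only the values $0$ and $1$. Moreover $n=0$ on every bush deprived of its foot, because this set is connected, avoids the backbones and borders cells traced in the bush.

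\begin{lemma}\label{side}
Every $p\in\beta_a\cap H_w$ has a neighborhood in which the right side of $\beta_a$ meets no backbone and $n$ vanishes on that side. If $p$ is not a pinch, then $n=f_a$ near $p$.
\end{lemma}

\begin{proof}
If $p$ is not a pinch, then $n-f_a$ is constant near $p$, and the constant is $0$ since $n\in\{0,1\}$. If $p$ is a pinch shared with $\beta_{a'}$, then $n=f_a+f_{a'}+k$ near $p$, for an integer $k$. By (T2) there are cells arbitrarily close to $p$ that are traced partly in $a$ and partly in $a'$. Such a cell is not traced in a bush, so it is bounded by an arc of $\beta_a$ and an arc of $\beta_{a'}$, and it lies on the left of both. Hence $k=-1$. Since $n\ge0$, the right sides of $\beta_a$ and $\beta_{a'}$ are disjoint near $p$. Both claims follow.
\end{proof}

By Lemma \ref{side}, the part of $\beta_{a'}$ on the right side of $\beta_a$ is open and closed in $\beta_{a'}\cap H_w$. So $\beta_{a'}$ lies either on the right side of $\beta_a$ or in the closure of its left side. It follows that two spans are nested or have disjoint interiors. By local finiteness, every span is contained in the span of an outer excursion $a$, and the corresponding backbone then lies in $\overline{\Omega_a}$.

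Let $a$ be outer and let $p$ be the foot of one of its bushes. No $\Omega_{a'}$ contains $p$, since otherwise $\beta_a\subset\overline{\Omega_{a'}}$ and $a$ would not be outer. Thus $n=\eps_a1_{\Omega_a}$ near $p$, which forces $\eps_a=1$. So $\Omega_a$ is the left side of $\beta_a$. The other outer backbones are on its right side, and do not meet $\beta_a$ in $H_w$.

Replacing the outer spans by the corresponding backbones therefore gives a wall $\beta$, and no backbone meets $H_\beta^+$. The curve $\eta(w,\Gamma)$ is $\beta$ with the bushes of the outer excursions inserted at their feet. Both curves are continuous, by local finiteness.

Finally, we locate the bushes. Since $n=0$ on a bush, Lemma \ref{side} shows that a bush of an outer excursion lies in $H_\beta^+$, apart from its foot. The foot of any other bush lies in the open set $\Omega_a$ for some outer $a$, so the whole bush does.

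\subsection{End of the proof of Proposition \ref{geom}}

\begin{lemma}\label{reach}
A free branch belongs to $\LV_Q$ for some rational $Q$ if and only if it is part of an outer excursion.
\end{lemma}

\begin{proof}
Free branches of outer excursions lie in $\overline{H_\beta}$. The other free branches are disjoint from $\overline{H_\beta}$. Each free loop is of one of these two kinds. A chain that starts from $\R_+$ therefore never reaches a branch of the second kind.

Conversely, let $e$ be a free branch of an outer excursion. Take a path $\pi$ in $H_\beta^+$ from $\R_+$ to $e$, and a compact neighborhood $N$ of $\pi$ in $H_\beta^+$. The times at which attached loops visit $N$ form a compact set, covered by time-interiors of free branches. Choose a finite subcover $e_1,\dots,e_k$ that includes $e$, and let $Q$ contain a rational point of each top cell. Let $R$ be the union of $\R_+$ and the $e_j$ that belong to $\LV_Q$. Let $R'$ be the union of the other $e_j$. Then $R\cap R'=\emptyset$.

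Suppose that $e\notin\LV_Q$. Then $\pi$ has a subpath from $R$ to $R'$ whose interior avoids both sets. This interior lies in a component $U$ of the complement of the attached loops in $H_w$.

If $U$ is contained in a cell $B$, both ends of the subpath are on $\partial B$. One of the times of $\partial B$ is interior to some $e_j$, so $\partial B\subset e_j$ by (T1). Then $e_j$ meets both $R$ and $R'$, which is impossible.

Otherwise, by (C2), the loops in $U$ form a CLE, and they are free. The boundary of $U$ is locally connected, and $\partial U\cap N\subset R\cup R'$. So it contains an arc in $R$ near one end of the subpath, and an arc in $R'$ near the other. By Lemma \ref{chain}, a finite chain of free loops joins these arcs. This contradicts the definition of $R'$.
\end{proof}

Two free branches lie in the same bush exactly when they are sub-arcs of a common free branch, and a bush is the limit of an increasing sequence of its free branches. By Lemma \ref{reach}, the $\LV_Q$ therefore determine the bushes of the outer excursions. This proves Proposition \ref{geom}.

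We record one more fact. Let $C$ be the closed subset of $\R_+$ that consists of the points on attached loops. Then
\begin{equation}\label{C}
C\text{ is a function of }\LV_\emptyset .
\end{equation}
Indeed, if $x\in\R_+\setminus C$, then (C2) and Lemma \ref{chain} show that the cells of the loops of $\LV_\emptyset$ are dense in a neighborhood of $x$ in $\HH$. If $x\in C$ they are not, since cells of an attached loop accumulate at $x$.

\section{Proof of Proposition \ref{law}}

We remove loops and branches from the right, and use \eqref{key} to show that each removal has the same effect under $\PP_1$ and $\PP_2$.

\subsection{Bubbles}

A \emph{bubble} at $x\in\R$ is a non-constant closed curve in $\overline\HH$ started at its root $x$. The bubble measure $\mu_x$ is defined as in (C1); see also \cite{Zhan}. One samples $X$ from the It\^o excursion measure, draws the Loewner chain with $W_t=x+X_t-\int_0^t2\,ds/X_s$, and completes it by a chordal SLE$_\kappa$. The bubbles of diameter greater than $\delta>0$ have finite mass.

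By the coordinate change of \cite{SchW}, $\mu_x$ has the following Markov property. After a positive stopping time, the rest of the bubble is a chordal SLE$_\kappa$ in the remaining domain, aimed at the prime end $x$ at the base of the left side of the curve. This property characterizes $\mu_x$, in a form that allows for side information.

\begin{lemma}\label{entrance}
Let $\nu$ be a measure on pairs $(\xi,\lambda)$, where $\lambda$ is a bubble at $0$. Assume that for each $\delta>0$, the law of $\xi$ under $1_{\operatorname{diam}\lambda>\delta}\,\nu$ is $\sigma$-finite. Assume that there are times $\tau_n\downarrow0$, with values in $(0,\infty]$, such that the above Markov property holds on $\{\tau_n<\infty\}$, conditionally on $\xi$ and $\lambda[0,\tau_n]$. Then $\nu=m\otimes\mu_0$ for a $\sigma$-finite measure $m$.
\end{lemma}

\begin{proof}
For large $n$, the remaining domain at time $\tau_n$ is the unbounded one. From then on, $\lambda$ seen from infinity is an SLE$_\kappa(\kappa-6)$, until $X=W-O$ vanishes. As the hulls shrink to $0$, both $W_{\tau_n}$ and $O_{\tau_n}$ tend to $0$. Thus $X$ is a continuous excursion from $0$, and $W_t=X_t-\int_0^t2\,ds/X_s$.

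Let $T_r$ be the hitting time of $r>0$ by $X$. On $\{T_r<\infty\}$ the diameter of $\lambda$ is bounded below, so we may restrict $\xi$ to a set of finite mass. Condition on $\xi$, on $\lambda[0,\tau_n]$ and on $\tau_n<T_r<\infty$. Then $X/\sqrt\kappa$ on $[\tau_n,T_r]$ is a Bessel process of dimension $1+8/\kappa$, started from $X_{\tau_n}/\sqrt\kappa$. Let $n\to\infty$. By dominated convergence, given $\xi$ and $T_r<\infty$, the process $X/\sqrt\kappa$ on $[0,T_r]$ is such a Bessel process started from $0$. The rest of $\lambda$ is a chordal SLE$_\kappa$. This describes $\mu_0(\,\cdot\mid T_r<\infty)$.

Hence $\nu=m_r\otimes\mu_0$ on $\{T_r<\infty\}$, for some $m_r$. These events increase as $r$ decreases, so $m_r$ does not depend on $r$.
\end{proof}

We define bubble measures in other domains by conformal mapping, up to a constant factor. The next lemma fixes that factor.

\begin{lemma}\label{domain}
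Let $w$ be a wall, $D=H_w$ and $x>0$.
\begin{enumerate}
\item[(i)] Stop the exploration from $x$ at a stopping time with $X=0$, and let $K$ be its hull. On $\{K\cap w=\emptyset\}$, the law of the exploration and of the loops in $K$, for a CLE in $D$, has density $e^{cL(K,w)}$ with respect to that for a CLE in $\HH$.
\item[(ii)] The bubble measure $\mu_x^D$ in $D$ can be normalized so that $\mu_x^D(d\omega)=e^{cL(\omega,w)}\mu_x(d\omega)$ on the bubbles that avoid $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K_t$ and $g_t$ be the hulls and Loewner maps of the exploration in $\HH$. Until $K_t$ meets $w$, let $h_t$ map $g_t(D\setminus K_t)$ onto $\HH$, fixing $\infty$, and put
$$M_t=\left(\frac{h_t'(W_t)\,h_t'(O_t)\,(W_t-O_t)^2}{(h_t(W_t)-h_t(O_t))^2}\right)^{(6-\kappa)/(2\kappa)}e^{cL(K_t,w)}.$$
This is the local martingale of \cite[Lemma 1]{Dub} and \cite[Section 3]{WW}, for $\rho=\kappa-6$. It is bounded as long as $K_t$ stays in a given compact subset of $H_w^+$. By Girsanov's theorem, weighting by $M$ gives the exploration in $D$. The first factor equals $1$ when $X_t=0$. The conditional law of the loops inside $K$ is the same in both domains. Exhausting $H_w^+$ by compact sets gives (i).

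For (ii), let $\tau_r$ be the exit time from the half-disc of small radius $r$ around $x$. On $\{\tau_r<\infty\}$, weight $\mu_x$ by $M_{\tau_r}$, and replace the part after $\tau_r$ by a chordal SLE$_\kappa$ in the remaining subdomain of $D$. By Girsanov's theorem these measures are consistent as $r\downarrow0$. By Lemma \ref{entrance}, their limit is a bubble measure in $D$. On bubbles that avoid $w$, its density with respect to $\mu_x$ is the value of $M$ at the end of the excursion of $X$, which is $e^{cL(\omega,w)}$.
\end{proof}

We also write $\mu_x^\HH=\mu_x$, and $D_K=\Phi_K(D\setminus K)$.

\subsection{Cutting a bubble at a double point}

Let $D$ be $\HH$ or $H_w$, and fix $y>0$ and $q\in D$. Consider a bubble $\omega$ at $y$, and suppose that $q$ lies in one of its cells $B$. Let $\lambda$ be a limb of $B$ that does not contain the root, let $e$ be the complementary branch, and let $K$ be the filling of $e$. We say that $\lambda$ is \emph{admissible} if $K\in\LA$, if $K$ avoids $w$ in the case $D=H_w$, and if $\lambda$ lies in the closure of $D\setminus K$. We then denote by $y'$ the starting point of $\Phi_K(\lambda)$.

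\begin{lemma}\label{cut}
There is a $\sigma$-finite measure $m^D$ such that, for all $F\ge0$,
$$\int\mu_y^D(d\omega)\sum_{\lambda\text{ admissible}}F(e,y',\Phi_K(\lambda))=\int m^D(de,dy')\int\mu_{y'}^{D_K}(d\lambda')\,F(e,y',\lambda').$$
\end{lemma}

\begin{proof}
We first work with all limbs of $B$ that do not contain the root. This problem is conformally invariant, so we may take $D$ to be a disc. Fix a countable family $(s_j)$ of stopping times that is dense in the lifetime of $\omega$, such as the ends of the successive crossings of rational annuli. Let $s$ be one of them.

Given $\omega[0,s]$, the time-reversal of the rest of the bubble is a chordal SLE$_\kappa$ from the root to $\omega(s)$, by (S2). Run this reversal until it disconnects $q$ from $\omega(s)$, and let $T$ be the corresponding time of $\omega$. This is a stopping time of the reversal.

Suppose that $s$ is interior to one of our limbs. Then $\partial B$ is only partly drawn at time $s$. The reversal draws the missing part, and completes it when it reaches the point where that limb is inserted. So it disconnects $q$ by hitting the left side of $\omega[0,s]$, at a point $\omega(S)$, and the limb is $\omega[S,T]$. Conversely, if $q$ is disconnected in this manner, then it lies in a cell of which $\omega[S,T]$ is a limb.

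The two explored pieces therefore determine whether $s$ is interior to such a limb. If it is, knowing them amounts to knowing $e$ and $\omega[S,s]$. By the strong Markov property of the reversal and by (S2) again, $\omega[s,T]$ is conditionally a chordal SLE$_\kappa$ from $\omega(s)$ to $\omega(T)$ in the remaining component.

As $s\downarrow S$ along the family $(s_j)$, these components increase, so they lie in one component $U$ of $D\setminus e$. The arc $\omega[S,s]$ shrinks to a prime end $x$ of $U$, and the target of the SLE, which is at the base of this arc, also tends to $x$. So $\lambda$ is a bubble in $U$ rooted at $x$. Put $\xi=(e,U,x)$, and map $(U,x)$ to $(\HH,0)$ by a conformal map that depends only on $\xi$. Let $\nu$ be the measure on pairs formed by $\xi$ and the image of $\lambda$, obtained by summing over the limbs and integrating over $\omega$.

Let $\tau_n$ be the first of the times $s_1,\dots,s_n$ that is interior to $\lambda$, counted from the start of $\lambda$. Which of these times it is can be read from $e$ and $\lambda[0,\tau_n]$. So $\nu$ has the Markov property at the times $\tau_n$, and $\tau_n\downarrow0$.

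It remains to check $\sigma$-finiteness. If the image of $\lambda$ has diameter greater than $\delta$, then $\lambda$ has diameter at least some $\delta'(\xi)>0$. Consider the $\xi$ such that $\delta'(\xi)\ge1/k$, and such that $e$ contains at most $k$ limbs of $B$ of diameter at least $1/k$. These sets exhaust all $\xi$ as $k\to\infty$. On each of them, a bubble $\omega$ contributes at most $k+1$ limbs, and only bubbles of diameter at least $1/k$ contribute. The mass is therefore finite.

Lemma \ref{entrance} now applies. Admissibility is a condition on $\xi$, and changing the uniformizing map multiplies the bubble measure by a function of $\xi$, which we absorb into $m^D$.
\end{proof}

\subsection{Three ways to remove a hull}

For $y>0$ we define a \emph{pinned} measure $\PP_i^y$ on configurations. Sample $w$ as under $\PP_i$. Sample $\omega$ from $\mu_y^D$, restricted to the bubbles that meet $w$. Let $\Gamma$ consist of $\omega$ and of independent CLEs in the components of $D\setminus\omega$ outside $\omega$. Dilations map $\PP_i^y$ to a multiple of some $\PP_i^{y'}$, with a factor that does not depend on $i$.

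Each of the following operations removes a hull $K\in\LA$ that avoids $w$. The \emph{data} $\LK$ consist of $K$, the loops inside $K$ and the further items indicated. The \emph{new configuration} is the image under $\Phi_K$ of $w$ and of what remains of $\Gamma$.

\begin{itemize}
\item[(a)] Under $\PP_i$, fix a compact interval $I\subset\R_+$. The operation succeeds if $I\cap C=\emptyset$. Then $K$ is the filling of the loops that touch $I$.
\item[(b)] Under $\PP_i$, fix $x>0$ and explore from $x$ until the start of the first attached loop. This always succeeds, because the exploration cannot pass $0$ without meeting $w$. The root of that loop is the largest point of $C\cap(0,x]$. Here $K$ is the hull at that time, and the data include the image $y'$ of the root.
\item[(c)] Under $\PP_i^y$, fix $q\in\HH$. The operation succeeds if $e(q)$ exists and passes through $y$. Then $K$ is the filling of $e(q)$, and the omitted limb is the new bubble. The data include $e(q)$ and the new root $y'$.
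\end{itemize}

\begin{lemma}\label{ops}
For each operation there is a $\sigma$-finite measure $m$, not depending on $i$, such that on the event of success the data and the new configuration have joint law $m(d\LK)\,\PP_i$ in case (a), and $m(d\LK)\,\PP_i^{y'}$ in cases (b) and (c).
\end{lemma}

\begin{proof}
Condition on $w$. We claim that the data have measure
\begin{equation}\label{data}
1_{K\cap w=\emptyset}\,e^{cL(K,\HH\setminus D)}\,m^\HH(d\LK),
\end{equation}
where $m^\HH$ does not depend on $w$ or $i$. We also claim that the new loops are a CLE in $D_K$ in case (a). In the other two cases, they consist of a bubble sampled from $\mu_{y'}^{D_K}$, restricted to meet $\Phi_K(w)$, and of CLEs outside it.

In case (a), $K$ is the hull of the exploration from the right end of $I$, when it swallows the left end. The claim follows from (C1) and Lemma \ref{domain}(i).

In case (b), sum over all loops traced by the exploration whose preceding hull $K$ is in $\LA$ (and avoids $w$, if $D=H_w$). By the compensation formula for the excursions of $X$, the data and the image $\lambda'$ of the loop have a measure of the form
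\begin{equation}\label{prod}
m^D(d\LK)\,\mu_{y'}^{D_K}(d\lambda').
\end{equation}
In case (c), Lemma \ref{cut} gives the same form for the sum over admissible limbs. In both cases the other loops are conditionally CLEs in the remaining components. Those inside $K$ are included in $\LK$.

We now compare $m^D$ with $m^\HH$ when $D=H_w$. Restrict \eqref{prod} to the terms for which both $K$ and $\lambda=\Phi_K^{-1}(\lambda')$ avoid $w$. By Lemma \ref{domain}, the resulting measure has density $e^{cL(K\cup\lambda,w)}$ with respect to its analog in $\HH$. By Lemma \ref{domain}(ii), its second factor has density $e^{cL(\lambda',\Phi_K(w))}$ with respect to $\mu_{y'}$. The bubbles that avoid $\Phi_K(w)$ have positive mass. So \eqref{add} gives $m^D=e^{cL(K,w)}m^\HH$ on $\{K\cap w=\emptyset\}$.

The operation selects the unique term, if there is one, for which $K$ avoids $w$ and $\lambda$ meets $w$. This proves the claims.

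Given the data, the measure of the new loops depends on $w$ only through $\Phi_K(w)$. We may thus integrate \eqref{data} over $w$ using \eqref{key}. The lemma follows, with $m=\Phi_K'(0)^\alpha\,m^\HH$.
\end{proof}

Since (b) has total mass one, scaling shows that all the $\PP_i^y$ are finite measures.

Put $Q'=\Phi_K(Q\setminus K)$, and let $\LV'_{Q'}$ be the collection defined from the new configuration.

\begin{lemma}\label{book}
On the event of success, $\LV_Q$ is a function of $\LK$ and $\LV'_{Q'}$. In cases (a) and (b), the event of success, $\LK$ and $\LV'_{Q'}$ are in turn functions of $\LV_Q$. None of these functions depends on $i$.
\end{lemma}

\begin{proof}
The vertices of the graph that lie in $K$ are known from $\LK$. This is clear for loops. In case (c), a cell of $e(q)$ other than the top one has exactly one limb that meets $w$, namely the one containing the omitted limb; so its free branch is determined by $e(q)$.

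The other vertices are the preimages of the new ones. The only change occurs in case (c): if a new free branch passes through $y'$, then $e(q)$ must be inserted back at that point. This is because inserting $e(q)$ does not change which limbs meet $w$.

Consider a chain from $\R_+$ to a vertex that is not in $K$. From its last element that meets $K\cup\R_+$ on, it gives a chain from $\R_+$ in the new configuration. So every element of $\LV_Q$ is known from $\LK$ and $\LV'_{Q'}$. We recover $\LV_Q$ as the component of $\R_+$ in the graph of known curves.

In cases (a) and (b), success and the interval that is explored are determined by $\LV_\emptyset$, by \eqref{C}. All loops in $K$ belong to $\LV_\emptyset$, by Lemma \ref{chain}, so $\LK$ is determined. By local finiteness, every point of $\partial K\cap\HH$ is on a free loop that touches $\R_+$. So every chain from $\R_+$ in the new configuration comes from one in the old, and $\LV_Q$ determines $\LV'_{Q'}$.
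\end{proof}

\subsection{The induction}

Let $\mathsf H(n)$ be the statement that $\LV_Q$ has the same law under $\PP_1$ and $\PP_2$ whenever $|Q|\le n$. Let $\mathsf H^*(n)$ be the same statement for $\PP_1^y$ and $\PP_2^y$, for all $y>0$.

\medbreak\noindent\textbf{Step 1: $\mathsf H(0)$ holds.}
For finite $Z\subset\HH$, let $G_Z$ be the set of free loops that surround a point of $Z$ and are joined to $\R_+$ by a chain of such loops. As $Z$ increases to the set of rational points, $G_Z$ increases to $\LV_\emptyset$, and $G_Z$ determines $G_{Z_0}$ for $Z_0\subset Z$. So it suffices to show that $G_Z$ has the same law under $\PP_1$ and $\PP_2$. We use induction on $|Z|$, the case $Z=\emptyset$ being trivial.

For a rational interval $I$, let $S_I$ be the event that operation (a) succeeds for $I$ and that its hull contains a point of $Z$. Given $I_1,\dots,I_k$, apply (a) to $I_1$, then to the images of the parts of $I_2$ that are not yet swallowed, and so on. The event $S_{I_1}\cap\dots\cap S_{I_k}$ says that these finitely many operations succeed and that their data satisfy a certain condition. This condition forces the set $Z'$ of surviving points to be smaller than $Z$.

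As in Lemma \ref{book}, $G_Z$ is a function of the data and of the set $G'_{Z'}$ of the new configuration. By Lemma \ref{ops} and the induction hypothesis, the two laws of $G_Z$ restricted to $S_{I_1}\cap\dots\cap S_{I_k}$ agree. By inclusion-exclusion and monotone convergence, they agree on $\bigcup_IS_I$.

Outside this union, $G_Z$ is empty. Indeed, a point where a free loop touches $\R_+$ is not in the closed set $C$, so it lies in a rational interval that avoids $C$. Hence the two laws of $G_Z$ are equal.

\medbreak\noindent\textbf{Step 2: $\mathsf H(n)$ implies $\mathsf H^*(n)$.}
Apply operation (b) with $x=1$, and let $|Q|\le n$. By Lemma \ref{book} and $\mathsf H(n)$, the pair $(\LK,\LV'_{Q'})$ has the same law under $\PP_1$ and $\PP_2$. By Lemma \ref{ops}, for $m$-almost every $\LK$, the collection $\LV_{\Phi_K(Q\setminus K)}$ has the same law under $\PP_1^{y'}$ and $\PP_2^{y'}$. Fix one $\LK$ for which this holds for all rational $Q$ with $|Q|\le n$.

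The images of the rational points are dense in $\HH$. Under $\PP_i^{y'}$, a given point is almost everywhere either inside a cell or outside $\overline D$. So a small enough displacement of the marked points does not change the collection. This gives the equality of laws for every set of at most $n$ points, for this $y'$. Scaling extends it to all roots.

\medbreak\noindent\textbf{Step 3: $\mathsf H^*(n)$ implies $\mathsf H(n+1)$.}
Let $|Q|\le n+1$. A \emph{plan} $p$ consists of rational intervals $I_1,\dots,I_k$ with $k\ge0$, a rational $x>0$ and a point $q\in Q$. To carry it out, apply (a) to $I_1$, then to $I_2$ in the new configuration, and so on. Then apply (b) at $x$, and finally (c) at the current image of $q$. Let $S_p$ be the event that $q$ is not swallowed before the last operation and that all operations succeed.

The success of (c) can be read from the current collection, which must contain the branch of $q$, passing through the root. By Lemma \ref{book}, it follows that $S_p=\{\LV_Q\in\Sigma_p\}$ almost surely, for a set $\Sigma_p$ that does not depend on $i$.

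On $S_p$, the collection $\LV_Q$ is a function of the successive data and of the final collection $\LV'_{Q'}$. Here $|Q'|\le n$, since $q$ has been removed. By Lemma \ref{ops} and $\mathsf H^*(n)$, the two laws of $\LV_Q$ agree on $\Sigma_p$. As there are countably many plans, they agree on $\bigcup_p\Sigma_p$.

We check that $\bigcup_pS_p=\{\LV_Q\ne\LV_\emptyset\}$ almost surely. If a plan succeeds, then $e(q)\in\LV_Q$. Conversely, suppose that $\LV_Q$ contains a branch. Then some $e(q)$ is joined to $\R_+$ by a chain of $j\ge0$ free loops.
\begin{itemize}
\item If $j\ge1$, the first loop touches a rational interval that avoids $C$. After applying (a) to this interval, the branch is joined to $\R_+$ by a shorter chain. By Lemma \ref{ops}, the new configuration has all the almost sure properties of $\PP_i$, so we can repeat.
\item If $j=0$, the branch touches $\R_+$ at a point $z$ that is visited at no other time. So the omitted limb and the other attached loops avoid a neighborhood of $z$. For a rational $x>z$ close to $z$, the largest point of $C\cap(0,x]$ is on the branch. Then (b) and (c) succeed.
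\end{itemize}

Thus the laws of $\LV_Q$ agree on the event $\{\LV_Q\neq\LV_\emptyset\}$. Since $\LV_\emptyset$ is a function of $\LV_Q$, so do the laws of $\LV_\emptyset$. Subtracting these from the full laws of $\LV_\emptyset$, which are equal by Step 1, we see that the laws of $\LV_\emptyset$ agree on the complementary event. There $\LV_Q=\LV_\emptyset$, which proves $\mathsf H(n+1)$.

This completes the proof of Proposition \ref{law}, and hence of Theorem \ref{main}.

\section{Consequences and optimality}\label{cons}

The theorem expresses the avoidance probabilities of all these SLE$_\kappa(\rho)$ curves through a single CLE. For simple curves, the corresponding formula appears in \cite{CG}. For $A\in\LA$, let $\tilde A$ be the filling of the union of $A$ and the loops that meet it, for a CLE$_\kappa$ in $\HH$.

\begin{corollary}
Let $\kappa\in(4,8)$ and $\rho>\kappa-6$, and let $\eta$ be an SLE$_\kappa(\rho)$. Then
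$$P(\eta\cap A=\emptyset)=E\big[1_{\tilde A\cap\R_-=\emptyset}\;\Phi_{\tilde A}'(0)^{\alpha(\kappa,\rho)}\big].$$
\end{corollary}

\begin{proof}
Construct $\eta$ as in Theorem \ref{main}. If $\gamma$ avoids $\tilde A$, then neither $\gamma$ nor an attached loop meets $A$, so $\eta$ avoids $A$. Conversely, if $\eta$ avoids $A$, then $A\subset H_\beta^+$. In that set, all points of attached loops are on $\eta$. So every loop that meets $A$ is free, and $\gamma$ avoids $\tilde A$. Now condition on $\Gamma$ and use \eqref{restr}.
\end{proof}

We end by showing that the range of $\rho$ cannot be enlarged by using another wall. The value $\rho=\kappa-6$ is given by the wall $\R_-$. In the construction, $\eta\cap\R_+$ is the set $C$ of points of $\R_+$ on attached loops, so it suffices to consider this set.

\begin{proposition}
Let $\kappa\in(4,8)$ and $\rho\in(-2,\kappa-6)$. Let $w$ be any random wall, independent of a CLE$_\kappa$ in $\HH$. Then $C$ does not have the law of the intersection of an SLE$_\kappa(\rho)$ with $\R_+$.
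\end{proposition}

\begin{proof}
Let $p_\rho(x)$ be the probability that an SLE$_\kappa(\rho)$ hits $[1,x]$. This function is strictly increasing in $x$, since the curve can miss $[1,x]$ and hit any given interval beyond it \cite[Section 2]{MW}. Every loop that touches both $\R_-$ and $\R_+$ meets $w$. By (C1), $C$ therefore meets $[1,2]$ with probability at least $p_{\kappa-6}(2)$. It remains to show that $p_{\kappa-6}(2)>p_\rho(2)$.

A curve and its right boundary hit the same points of $\R_+$. By (S3), the right boundaries for $\rho$ and for $\kappa-6$ are SLE$_{\tk}(\,\cdot\,;\tk-4)$ curves, and the second has the larger left weight. By the conditional laws of flow lines \cite[Section 7]{IG1}, the second can be obtained by first sampling a flow line $\zeta$, and then independent copies of the first in the components to the right of $\zeta$.

If $\zeta$ hits $[1,2]$, so does the resulting curve. Otherwise, map the component adjacent to $[1,2]$ onto $\HH$, sending its boundary arc on $\zeta$ to $\R_-$ and fixing $1$. The interval becomes $[1,x]$ with $x>2$, by monotonicity of extremal distance. In both cases, the conditional probability of hitting $[1,2]$ is greater than $p_\rho(2)$.
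\end{proof}

\end{document}
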